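# Quantum Graph Isomorphism Testing, Adaptivity and Random Overlays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the non-adaptive quantum query complexity of testing isomorphism of two unknown $N$-vertex graphs in the dense model: it is $\Theta(N\log N)$. In particular, the tester of Harrow, Lin and Montanaro [SODA 2017] is optimal up to a constant factor among non-adaptive testers.

For arbitrary quantum testers we prove a lower bound of $\Omega(\sqrt N)$, improving the $\Omega(N^{1/3})$ bound of Chakraborty, Fischer, Matsliah and de Wolf [FSTTCS 2010].

Both lower bounds hold for random bipartite graphs. We also show that adaptivity gives a polynomial speedup on these inputs, where $\tilde O(N^{17/18})$ adaptive queries suffice.

## 1 Introduction

Graph isomorphism is one of the basic problems of property testing. An *$\epsilon$-tester* has query access to the adjacency matrices of two $N$-vertex graphs $G,H$. With probability at least $2/3$, it must accept if the graphs are isomorphic and reject if they are *$\epsilon$-far*, meaning that every bijection between their vertex sets mismatches at least $\epsilon N^2$ pairs. For constant $\epsilon$, Fischer and Matsliah [9] proved a classical lower bound of $\Omega(N)$ and an upper bound of $\tilde O(N^{5/4})$. Onak and Sun [12] improved the upper bound to $N\cdot 2^{O(\sqrt{\log N})}$.

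Much less is known about quantum testers. Chakraborty, Fischer, Matsliah and de Wolf [7] showed that the complexity is $\tilde\Theta(N^{1/3})$ if one graph is known in advance. For two unknown graphs, they left it between $\Omega(N^{1/3})$ and $\tilde O(N^{7/6})$. Harrow, Lin and Montanaro [10] then gave a tester with $O(\epsilon^{-1}N\log N)$ queries. Their tester is *non-adaptive*: it prepares copies of a superposition of all entries of the two matrices, and then measures them jointly.

Our first main result shows that no non-adaptive tester does better. Even the logarithmic factor is necessary.

**Theorem 1.1.** *For every fixed $0<\epsilon\le 1/20$, every non-adaptive quantum $\epsilon$-tester for isomorphism of two unknown $N$-vertex graphs makes $\Omega(N\log N)$ queries. Hence, by [10], the non-adaptive quantum query complexity is $\Theta(N\log N)$.*

The queries may be arbitrarily entangled and the final measurement is unrestricted. The theorem therefore also covers testers that receive copies of any state preparable with one query, such as quantum examples or phase states of the adjacency matrices.

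Our second result applies to all testers. It shows that two unknown graphs are polynomially harder than one.

**Theorem 1.2.** *For every fixed $0<\epsilon\le 1/20$, every quantum $\epsilon$-tester for isomorphism of two unknown $N$-vertex graphs makes $\Omega(\sqrt N)$ queries.*

This does not determine the adaptive complexity, which remains between $\sqrt N$ and $N\log N$.

Both lower bounds are proved for the same average-case problem: distinguish two independent random bipartite graphs from a random bipartite graph and a randomly relabelled copy. For this problem, the restriction to non-adaptive testers in Theorem 1.1 cannot be removed.

**Theorem 1.3.** *An adaptive quantum algorithm distinguishes these two distributions with error $o(1)$ using $\tilde O(N^{17/18})$ queries.*

Our lower bounds use the transfer-operator framework of Belovs [3], which builds on Zhandry's compressed oracles [14]. One expands the algorithm's state in the Fourier basis of a uniform input, transfers it to the planted distribution, and discards the terms that know too much about the planted structure.

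The difficulty is that a Fourier character of $G$ can be exchanged for a character of $H$, so the remaining terms are not orthogonal. A related issue arises for set equality [4]. For graphs, a dense set of queries admits far more exchanges than there are placements of its vertices.

We control these exchanges by drawing the queries to $G$ and to $H$ in one digraph, with opposite orientations. For a random relabelling, this digraph usually has small spectral radius, and there are few orientations with small spectral radius. We then sum over the cycles of a relative permutation, as in second-moment arguments for correlated random graphs [13].

## 2 Preliminaries

Let $n=\lfloor N/2\rfloor$, which we assume to be sufficiently large. Fix disjoint sets $L,R$ of size $n$ and put $V=L\cup R$. We identify a bipartite graph with its edge set $S\subseteq L\times R$, and write $V(S)$ for its non-isolated vertices. For odd $N$, we add an isolated vertex to each input.

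**Random inputs.** Let $\mathfrak S=\mathrm{Sym}(L)\times\mathrm{Sym}(R)$. Since $n(n-1)\cdots(n-j+1)\ge(n/3)^j$ for $j\le n$, a uniform $\pi\in\mathfrak S$ satisfies
$$\Pr[\pi\text{ extends a given partial injection of size }j]\le(3/n)^j. \tag{2.1}$$

Under the *null distribution*, $G$ and $H$ are independent uniform subsets of $L\times R$. Under the *planted distribution*, $G$ and $\pi\in\mathfrak S$ are uniform and $H=\pi^{-1}G$. We write $p_0$ and $p_1$ for the respective acceptance probabilities of an algorithm.

**Lemma 2.1.** *For $\epsilon\le1/20$, a null pair is $\epsilon$-far with probability $1-o(1)$.*

*Proof.* Fix $G$ and a bijection between the vertex sets. Each of the $n^2$ pairs of $H$ in $L\times R$ is mismatched independently with probability $1/2$. By Hoeffding's inequality, there are fewer than $n^2/4$ mismatches with probability at most $e^{-n^2/8}$. Take a union bound over the $N!$ bijections. ∎

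**Queries and patterns.** We use the standard phase oracle. A basis state of the query register names a pair of $G$, a pair of $H$, or nothing. It is multiplied by $-1$ if the named pair is an edge. Pairs outside $L\times R$ are treated as nothing.

A *pattern* is a pair $Q=(S,T)$ of subsets of $L\times R$, and its *size* is $|S|+|T|$. The characters
$$\chi_Q(G,H)=(-1)^{|S\cap G|+|T\cap H|}$$
are orthonormal under the null distribution. Moreover,
$$\chi_Q(G,\pi^{-1}G)=(-1)^{|G\cap(S\triangle\pi T)|}. \tag{2.2}$$

A non-adaptive algorithm applies $q$ queries in parallel to a fixed state and then measures. Group its basis states by the pairs that they name an odd number of times. The state before the measurement then has the form $\sum_Q a_Q\chi_Q(G,H)|Q\rangle$. Here $Q$ ranges over patterns of size at most $q$, the vectors $|Q\rangle$ are orthonormal, and $\|a\|=1$.

**The factorisation norm.** For a matrix $M$, let $\gamma_2(M)$ be the minimum of $\max_i\|u_i\|\cdot\max_j\|v_j\|$ over all representations $M_{ij}=\langle u_i,v_j\rangle$. This is a norm, it is invariant under transposition, and it is at most the largest Euclidean norm of a row.

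**Lemma 2.2.** *For patterns $Q=(S,T)$ and $Q'=(S',T')$ of size at most $q$, let*
$$M(Q,Q')=\Pr_\pi[S\triangle\pi T=S'\triangle\pi T'].$$
*Every non-adaptive $q$-query algorithm satisfies $|p_1-p_0|\le\gamma_2(M-I)$.*

*Proof.* By (2.2), the difference of the two average density matrices has entries $a_Q\overline{a_{Q'}}(M-I)(Q,Q')$. An optimal representation of $M-I$ writes this difference as a product of two matrices whose Frobenius norms have product at most $\gamma_2(M-I)$. This bounds its trace norm. ∎

## 3 Overlays

The *overlay* $D(S,T)$ is the digraph on $V$ with an arc $u\to v$ for each $(u,v)\in S$ and an arc $v\to u$ for each $(u,v)\in T$. A pair carrying both arcs is a *digon*, which counts as a directed cycle. The *skeleton* of the overlay is $S\triangle T$, the set of pairs carrying exactly one arc.

For $Q=(S,T)$, put $D_\pi(Q)=D(S,\pi T)$. By (2.2), two patterns give the same planted character precisely when their overlays have the same skeleton. In this section we describe a class that contains most random overlays but has few members with any given skeleton.

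Set $\Delta=(\ln n)/200$.

**Definition 3.1.** An overlay is *tame* if it has at most $\Delta^2$ digons and there is a function $x\colon V\to[1,n^2]$, whose values are powers of two, such that
$$\sum_{w':\,w\to w'}x(w')\le\Delta x(w)\qquad\text{for all }w\in V. \tag{3.1}$$

**Lemma 3.2.** *If $Q$ has size at most $q\le\Delta n/200$, then $D_\pi(Q)$ is tame with probability at least $0.998-o(1)$.*

*Proof.* Let $z=2/\Delta$, so that $3qz/n\le0.03$. Give a subgraph with $\ell$ arcs the weight $z^\ell$. Let $Z_{\rm cyc}$ be the total weight of all nonempty unions of vertex-disjoint directed cycles. Let $Z_{\rm path}$ be the total weight of all directed paths, including those of length zero.

A union of disjoint cycles with $2\ell$ arcs consists of an $\ell$-edge matching in $S$ and one in $\pi T$ on the same vertices. By (2.1),
$$\mathbb E Z_{\rm cyc}\le\sum_{\ell\ge1}z^{2\ell}\Big(\frac{q^\ell}{\ell!}\Big)^2(\ell!)^2\Big(\frac3n\Big)^{2\ell}<0.001.$$
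A path with $\ell\ge1$ arcs alternates between $S$ and $\pi T$ and prescribes $\ell-1$ values of $\pi$. Hence
$$\mathbb E Z_{\rm path}\le2n+\sum_{\ell\ge1}2(qz)^\ell(3/n)^{\ell-1}\le3n.$$
By Markov's inequality, $Z_{\rm cyc}\le1/2$ and $Z_{\rm path}\le n^2/6$ with the stated probability. Assume both bounds. Each digon has weight $4/\Delta^2$, so there are at most $\Delta^2$ digons.

Let $A$ be the adjacency matrix of the overlay. Expanding the determinant into cycles gives
$$|\det(I-tA[W])-1|\le1/2$$
for every $W\subseteq V$ and every complex $t$ with $|t|\le z$. Thus the spectral radius of $A$ is less than $1/z$. The vector $y=\sum_{j\ge0}(zA)^j\mathbf 1$ therefore exists and satisfies $y\ge\mathbf 1$ and $zAy\le y$.

By Cramer's rule,
$$(I-zA)^{-1}_{ww'}=\sum_{P}z^{|E(P)|}\,\frac{\det(I-zA[V\setminus V(P)])}{\det(I-zA)},$$
where $P$ ranges over the directed paths from $w$ to $w'$. So every entry of $y$ is at most $3Z_{\rm path}\le n^2/2$. Round the entries up to powers of two to obtain $x$. Then $Ax\le2Ay\le\Delta x$. ∎

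**Lemma 3.3.** *Let $K=3e^{3\Delta}\log_2n$. For every $U\subseteq L\times R$ and $W\subseteq V$, the tame overlays with skeleton $U$ induce at most $K^{|W|}$ different digraphs on $W$.*

*Proof.* Let $v=|W|$. There are at most $(3\log_2n)^v$ choices for the restriction of $x$ to $W$. Fix one, and orient every edge $ww'$ of $U[W]$ independently, choosing $w\to w'$ with probability $x(w)/(x(w)+x(w'))$. An orientation compatible with (3.1) has probability
$$\prod_{w\to w'}\Big(1+\frac{x(w')}{x(w)}\Big)^{-1}\ge e^{-\Delta v}.$$
So there are at most $e^{\Delta v}$ such orientations.

It remains to choose at most $\Delta^2$ digons among at most $v^2$ pairs. If $v\le\Delta$, there are at most $2^{v^2}\le e^{\Delta v}$ choices. Otherwise, with $\theta=\Delta/v$, there are at most $\theta^{-\Delta^2}(1+\theta)^{v^2}\le e^{2\Delta v}$ choices. ∎

## 4 Non-adaptive Testers

In this section we prove Theorem 1.1. Throughout, $q=\lfloor\Delta n/200\rfloor$, and all patterns and skeletons have size at most $q$. All $o(1)$ terms depend only on $n$.

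### 4.1 Vertices of Large Degree

An algorithm can query an entire row of the adjacency matrix, and such rows need separate treatment. Put $\kappa=n^{1/8}$ and $h=4q/n^{0.9}$. Call a vertex *heavy* in a graph if its degree is at least $n^{0.9}/2$. A graph with at most $q$ edges has at most $h$ heavy vertices.

Since $h\kappa=o(n^{0.9})$, we can fix for each skeleton $U$ a threshold $\tau\in[n^{0.9},2n^{0.9}]$ such that no degree of $U$ lies in $[\tau-2\kappa,\tau+2\kappa]$. The *hubs* are the vertices of degree greater than $\tau$ in $U$. Let $X$ be the set of vertices of degree at least $\sqrt n$ in $U$, so that $|X|\le2q/\sqrt n$.

Now consider an overlay with skeleton $U$. The *minority direction* of a hub is inward if its indegree is at most its outdegree, and outward otherwise. An *exception* is an arc that is incident with a hub in the minority direction of that hub.

**Definition 4.1.** An overlay is *good* if it is tame, it has at most $\kappa$ exceptions, and every vertex outside $X$ is incident with at most one exception.

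**Lemma 4.2.** *For every pattern $Q$, the overlay $D_\pi(Q)$ is good with probability at least $1-1/400$.*

*Proof.* Every exception is an edge of $\pi T$ at a vertex heavy in $S$, or an edge of $S$ at a vertex heavy in $\pi T$. The expected number of such edges is at most $2hq/n=o(\kappa)$.

Suppose the overlay is tame and some $w\notin X$ is incident with two exceptions. Their other ends are distinct hubs, and $w$ has degree at most $2\sqrt n$ in both $S$ and $\pi T$.

Each of $S$ and $T$ has at most $4q\sqrt n$ two-edge paths whose middle vertex has degree at most $2\sqrt n$. So the case where both exceptions come from the same graph has probability $O(q\sqrt n\,h^2/n^2)=o(1)$.

If they come from different graphs, there are $O(q^2h^2)$ ways to choose the two edges and the two heavy vertices. Each choice prescribes three values of $\pi$. This case has probability $O(q^2h^2/n^3)=o(1)$. Now apply Lemma 3.2. ∎

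### 4.2 Counting Exchanges

Let $D=D(S,T)$ and $D'=D(S',T')$ be distinct good overlays with the same skeleton $U$. Their *difference* is
$$F=S\triangle S'=T\triangle T'.$$
It consists of the edges of $U$ that are oriented differently in the two overlays, and the pairs that are a digon in exactly one of them.

Let $B$ be the set of hubs whose minority directions in $D$ and $D'$ differ. Obtain $F^\circ$ from $F$ by deleting all edges incident with $B$. A pair is *special* in an overlay if it is a digon or carries an exception. Let $Y$ be the set of endpoints of those edges of $F^\circ$ that are special in $D$, and define $Y'$ likewise for $D'$.

We write $D'\preceq D$ if $|Y'|\le|Y|$. At least one of $D'\preceq D$ and $D\preceq D'$ holds. The following lemma is the main step of the proof.

**Lemma 4.3.** *For every good overlay $D$ and a uniform $\rho\in\mathfrak S$,*
$$\sum_{D'\preceq D}\Pr_\rho[\rho F=F]=o(1).$$

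*Proof.* We first show that $B$ can be recognised from $F$.

**Claim 4.4.** *The set $B$ consists of the vertices of degree greater than $\tau$ in $F$. An edge of $F^\circ$ that is special in neither overlay belongs to $U$ and is not incident with a hub.*

*Proof of Claim.* At a vertex of $B$, every edge of $U$ that is an exception in neither overlay is reversed. More than $\tau$ edges are of this kind. At a hub outside $B$, every edge of $F$ carries an exception in one of the overlays, so there are at most $2\kappa$ of them. Every other vertex has degree less than $\tau-2\kappa+2\Delta^2\le\tau$ in $F$. Finally, every edge of $F\setminus U$ is a digon in one of the overlays. ∎

Suppose that $\rho F=F$. Then $\rho B=B$ and $\rho F^\circ=F^\circ$. Let $W$ be the union of $V(F^\circ)$ and all cycles of $\rho$ that are contained in $X$. This set contains $B$ and is nonempty.

We call $(W,B,D'[W])$ the *core* of $(\rho,D')$. The core determines $F^\circ$, and $\rho$ maps the graph $(W,F^\circ)$ to itself. All isolated vertices of this graph lie in $X$.

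**Claim 4.5.** *Fix $\rho$ and a core. At most $(|B|+1)^c$ overlays $D'$ satisfy $\rho F=F$ and give this core, where $c$ is the number of cycles of $\rho$ outside $W$ of length at most $2\kappa$.*

*Proof of Claim.* Only the edges of $F$ between $B$ and $V\setminus W$ remain to be chosen. The minority direction of each $b\in B$ in $D'$ is known. Given $U$, the arcs between $b$ and a vertex $w$ are therefore determined by whether the arc in that direction is present.

Every cycle $C$ of $\rho$ outside $W$ contains a vertex $w\notin X$. As $w$ is incident with at most one exception of $D'$, there are at most $|B|+1$ choices for its neighbourhood in $F$. By invariance under $\rho$, this choice determines the neighbourhoods of all vertices of $C$.

If two candidates for $D'$ differ on $C$, they differ at every vertex of $C$. Each vertex of $C$ is then joined to $B$ by an exception of one of the two candidates. Hence $|C|\le2\kappa$. ∎

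If $c_\ell$ counts the $\ell$-cycles of a uniform permutation of a finite set, then Cauchy's formula gives
$$\mathbb E\prod_\ell\binom{c_\ell}{k_\ell}\le\prod_\ell\frac{1}{\ell^{k_\ell}k_\ell!}.$$
Conditioned on preserving $(W,F^\circ)$, the permutation $\rho$ is uniform and independent on $L\setminus W$ and $R\setminus W$. So the conditional expectation of $(|B|+1)^c$ is at most
$$\exp\Big(2|B|\sum_{\ell\le2\kappa}\frac1\ell\Big)\le\sigma^{|B|},\qquad\text{where }\sigma=(6\kappa)^2.$$
By (2.1), the sum in the lemma is at most
$$\sum_{\text{cores}}|\mathrm{Aut}(W,F^\circ)|\;\sigma^{|B|}\,(3/n)^{|W|}. \tag{4.1}$$
Here we sum over the cores that arise from some $\rho$ and some $D'\preceq D$, and isomorphisms preserve the two sides.

**Claim 4.6.** *For every $v\ge1$,*
$$\sum_{\text{cores with }|W|=v}|\mathrm{Aut}(W,F^\circ)|\,\sigma^{|B|}\le\big(16Kn^{1-1/40}\big)^v.$$

*Proof of Claim.* Every graph has a spanning star forest whose one-vertex stars are exactly its isolated vertices. For each isomorphism type, fix a representative and such a forest. List its vertices star by star, starting each star with its centre. The isomorphisms from the representative to $(W,F^\circ)$ give $|\mathrm{Aut}(W,F^\circ)|$ distinct listings of $W$.

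We count these listings, with a weight of $\sigma$ for each vertex of $B$. For each position, record whether it starts a star, and record the first of the following roles that applies to its vertex:

1. It lies in $B$.
2. It lies in $X$ or is an endpoint of a special pair of $D$.
3. It lies in $Y'$.
4. None of the above holds.

There are at most $8^v$ records. Fix one and choose the vertices in order.

A position of role 1 contributes total weight at most $\sigma|X|=O(n^{3/4}\log n)$. A position of role 2 has at most $|X|+4\kappa$ choices. A vertex of role 4 that does not start a star is joined to its centre by an edge that is special in neither overlay. By Claim 4.4, it has at most $\tau$ choices.

Call these three kinds of positions *cheap*. Each cheap position contributes at most $2n^{0.9}$, and every other position contributes at most $2n$.

Let $s$ be the number of cheap positions. All vertices of $Y$ have role 2, so at most $|Y'|\le|Y|\le s$ positions have role 3. A centre of role 4 is not isolated, so its star has a leaf. Every leaf is cheap or has role 3, so there are at most $2s$ such centres. Consequently $v\le4s$.

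The total weight of the listings with their records is thus at most $8^v(2n)^vn^{-v/40}$. A listing and its record determine $W$ and $B$. By Lemma 3.3, there are at most $K^v$ choices for $D'[W]$. ∎

Since $K=3n^{3/200}\log_2n$, the sum (4.1) is at most
$$\sum_{v\ge1}\big(144\,n^{-1/100}\log_2n\big)^v=o(1).$$
This proves the lemma. ∎

*Proof of Theorem 1.1.* The matrix $M$ of Lemma 2.2 is the Gram matrix of the unit vectors
$$J_Q=|\mathfrak S|^{-1/2}\sum_\pi|\pi,\ S\triangle\pi T\rangle. \tag{4.2}$$
Delete from each $J_Q$ the terms for which $D_\pi(Q)$ is not good, and let $M_{\rm good}$ be the resulting Gram matrix. By Lemma 4.2, each vector changes by at most $1/20$ in norm. Thus $\gamma_2(M-M_{\rm good})\le1/10$. The diagonal part of $M_{\rm good}-I$ has $\gamma_2$-norm at most $1/400$.

For $Q\ne Q'$, the entry $M_{\rm good}(Q,Q')$ is the probability that $D=D_\pi(Q)$ and $D'=D_\pi(Q')$ are good and have the same skeleton. Let $M^+(Q,Q')$ be the part of this probability where $D'\preceq D$, counting ties with weight $1/2$. Put $M^+(Q,Q)=0$. The off-diagonal part of $M_{\rm good}$ is then $M^++(M^+)^{\mathsf T}$.

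Whenever $\pi$ contributes to $M^+(Q,Q')$, the difference $F$ of the two overlays satisfies $M(Q,Q')=\Pr_\rho[\rho F=F]$. Also, $\pi$ and $D'$ determine $Q'$. By Lemma 4.3,
$$\sum_{Q'}M^+(Q,Q')^2\le\sum_{Q'}M^+(Q,Q')M(Q,Q')\le\max_{D\text{ good}}\sum_{D'\preceq D}\Pr_\rho[\rho F=F]=o(1).$$
Hence $\gamma_2(M^+)=o(1)$, and Lemma 2.2 gives $|p_1-p_0|<1/8$.

By Lemma 2.1, a tester has $p_1-p_0\ge1/3-o(1)$. So a non-adaptive tester makes more than $q=\Omega(N\log N)$ queries. ∎

## 5 Adaptive Testers

### 5.1 A Lower Bound

We prove the following quantitative form of Theorem 1.2.

**Theorem 5.1.** *There is a constant $C$ such that every $q$-query quantum algorithm satisfies $p_1\le C(p_0+q^2/n)$.*

To deduce Theorem 1.2, repeat a tester a constant number of times and take the majority. By Lemma 2.1, this achieves $p_1\ge2/3$ and $p_0\le1/(3C)$. Hence $q=\Omega(\sqrt n)$.

For the proof of Theorem 5.1, we may assume $1\le q^2\le n/1000$. Write the state after $t$ queries as $\sum_Q\chi_Q(G,H)\psi_{t,Q}$, and put
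$$\psi_t=\sum_Q\psi_{t,Q}\otimes|Q\rangle.$$
This is a unit vector supported on patterns of size at most $t$. We view a pattern as one graph on two disjoint copies $V_G,V_H$ of $V$, whose vertices form four *classes* of size $n$. When the query register names a pair $g$, the query operator $O$ acts as the operator $O_g$ that toggles $g$ in this graph. Let $\psi_t^g$ be the corresponding component of $\psi_t$.

Let $J$ map $|Q\rangle$ to the vector $J_Q$ of (4.2). By (2.2), $J\psi_t$ is a purification of the algorithm's state under the planted distribution. On basis vectors $|\pi,U\rangle$, let $O_g$ toggle $g$ in $U$ if $g$ is a pair of $G$, and toggle $\pi g$ if it is a pair of $H$. This operator is unitary, and $JO_g=O_gJ$.

Define $\Gamma$ in the same way as $J$, but keep only those $\pi$ for which $D_\pi(Q)$ is acyclic.

We bound $\Gamma$ in terms of operators that forget the name of a vertex. For each $i\ge1$, introduce one new vertex of index $i$ in each class. For $w\in V_G\cup V_H$, let $\mathrm{ren}_{i,w}$ rename $w$ as the new vertex of index $i$ in its class. It maps a graph to zero if $w$ is isolated or index $i$ is already in use. These operators have norm at most $1$, and they commute for distinct indices. Put
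$$A_i=\frac1{\sqrt n}\sum_w\mathrm{ren}_{i,w},\qquad A_i^g=\frac1{\sqrt n}\sum_{w\notin g}\mathrm{ren}_{i,w}.$$
A set in the subscript denotes the product over its indices, and $[d]=\{1,\dots,d\}$.

**Lemma 5.2.** *For all $d,t\ge0$,*
$$\|A_{[d]}\psi_t\|\le\Big(\frac{4t}{\sqrt n}\Big)^d,\qquad\sum_g\|A^g_{[d]}\psi_t^g\|^2\le\Big(\frac{4(t+1)}{\sqrt n}\Big)^{2d}.$$

*Proof.* Let $\Theta_i$ act as $A_i-A_i^g$ when the query register names $g$, and as zero when it names nothing. Then $\|\Theta_i\|\le2/\sqrt n$, and $A_i-\Theta_i$ commutes with $O$. Therefore
$$A_{[d]}O=\sum_{\substack{I,I'\subseteq[d]\\I\cap I'=\emptyset}}(-1)^{|I'|}\,\Theta_I\,O\,\Theta_{I'}\,A_{[d]\setminus(I\cup I')}.$$
The other unitaries of the algorithm commute with every $A_i$, and $A_i\psi_0=0$. The first bound follows by induction on $t$ and the multinomial theorem. The second follows from the first by expanding $\prod_{i\le d}(A_i-\Theta_i)$. ∎

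**Lemma 5.3.** *There is a constant $C_0$ such that, for every vector $\psi$ supported on patterns of size at most $q$ and every pair $g$,*
$$\|\Gamma\psi\|^2\le C_0\sum_{d\ge0}12^d\|A_{[d]}\psi\|^2, \tag{5.1}$$
$$\|(O_g\Gamma-\Gamma O_g)\psi\|^2\le C_0\Big(\frac qn\Big)^2\sum_{d\ge0}12^d\|A^g_{[d]}\psi\|^2. \tag{5.2}$$

*Proof.* We start with (5.2). By symmetry, assume that $g$ is a pair of $G$. For a pattern $P=(S,T)$, let
$$\omega(P)=\mathbf 1[D(S,T)\text{ is acyclic}]-\mathbf 1[D(S\triangle\{g\},T)\text{ is acyclic}].$$
If $\omega(P)\ne0$, then $D(S\setminus\{g\},T)$ is acyclic, and adding $g$ to $S$ closes a directed cycle. In particular, $S\cap T\subseteq\{g\}$, and both endpoints of $g$ lie in $V(T)$.

Let $\alpha\in\mathfrak S$ be uniform among the permutations fixing the endpoints of $g$, and let $\beta\in\mathfrak S$ be uniform. Substituting $\pi=\alpha\beta^{-1}$ shows that the left side of (5.2) equals
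$$\sum_U\mathbb E_{\alpha,\beta}\Big\|\sum_{S\triangle T=U}\omega(S,T)\,\psi_{(\alpha S,\beta T)}\Big\|^2. \tag{5.3}$$
Only patterns of size at most $q$ contribute, and we restrict all sums to these.

Call the vertices of $V_G\cup V_H$ *slots*, except for the endpoints of $g$ in $V_G$. Let $\mathrm{sl}(P)$ be the set of slots that are not isolated in $P$. Let $\xi$ map every slot independently to a uniform slot of its class, and fix the two remaining vertices. Define $f_P(\xi)=\psi_{\xi P}$ if $\xi$ is injective on $\mathrm{sl}(P)$, and $f_P(\xi)=0$ otherwise.

For fixed $U$, the inner sum in (5.3) involves only copies of vertices of $V(U\cup\{g\})$. There are at most $q+1$ of these in each class. With probability at least $1/2$, the map $\xi$ is injective on them, and in that case it is distributed on them as $(\alpha,\beta)$. So (5.3) is at most
$$2\sum_U\Big\|\sum_{P:\,S\triangle T=U}\omega(P)f_P\Big\|^2, \tag{5.4}$$
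where functions of $\xi$ carry the $L^2$-norm.

We use the Efron–Stein decomposition $f_P=\sum_{I\subseteq\mathrm{sl}(P)}f_P^I$ (see [8] and [11, Section 8.3]). Components belonging to different sets $I$ are orthogonal. Moreover, $\|f_P^I\|\le\|\mathbb E_Zf_P\|$, where $Z=\mathrm{sl}(P)\setminus I$ and $\mathbb E_Z$ averages over the values of $\xi$ on $Z$.

Call the vertices of $V(S\cup\{g\})\cap V(T)$ *shared*. Let $k$ be the number of shared vertices not on $g$. Let $s$ be the number of slots of $Z$ that are copies of shared vertices. Define
$$m(P,Z)=2^{|Z|}(8q)^s(k+2)!.$$

**Claim 5.4.** *Fix $U$ and $I$. The sum of $1/m(P,\mathrm{sl}(P)\setminus I)$, over all $P$ with skeleton $U$, $\omega(P)\ne0$ and $I\subseteq\mathrm{sl}(P)$, is at most $4$.*

*Proof of Claim.* The set $Z$ determines $\mathrm{sl}(P)$ and hence the shared vertices. An edge of $U$ with an unshared endpoint is assigned to $S$ or $T$ by the unique slot of that endpoint in $\mathrm{sl}(P)$. The other edges of $U\setminus\{g\}$ are acyclically oriented on at most $k+2$ vertices, which gives at most $(k+2)!$ choices. There are at most two choices for $g$.

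It remains to sum $2^{-|Z|}(8q)^{-s}$ over the possible sets $Z$. We do this separately for each of the at most $2q+2$ vertices of $V(U\cup\{g\})$. A vertex not on $g$ with no slot in $I$ must put one or both of its slots into $Z$, and in the latter case it is shared. Every other vertex puts at most one slot into $Z$, and is shared if it does so. Each vertex thus contributes a factor of at most $1+1/(16q)$. The product is at most $2$. ∎

By the Cauchy–Schwarz inequality, (5.4) is at most
$$8\sum_P\sum_{Z\subseteq\mathrm{sl}(P)}\omega(P)^2\,m(P,Z)\,\|\mathbb E_Zf_P\|^2. \tag{5.5}$$
The last factor does not change if we apply some $\pi\in\mathfrak S$ to both $T$ and $Z\cap V_H$. We may therefore replace $\omega^2m$ by its average over $\pi$.

**Claim 5.5.** *If $|Z|=d$, this average is at most $6\,(30q/n)^2\,6^d\,d!$.*

*Proof of Claim.* Give each slot of $Z$ the weight $8q/(d+1)$, and every other slot the weight $1$. The slots of $P$ in each of $V_G,V_H$ have total weight at most $10q$. Also, $(8q)^s$ is at most $(d+1)^d$ times the product of the weights of all slots at shared vertices.

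Now sum over the partial injections that identify the shared vertices, using (2.1). If $\omega\ne0$, both endpoints of $g$ are shared, and each contributes a factor of at most $30q/n$. The other $k$ shared vertices contribute at most $(300q^2/n)^k/k!$. So the average is at most
$$2^d(d+1)^d\Big(\frac{30q}n\Big)^2\sum_{k\ge0}(k+1)(k+2)\Big(\frac{300q^2}n\Big)^k.$$
The series is at most $2/0.7^3<6$, and $(d+1)^d\le e^dd!$. ∎

**Claim 5.6.** *For every $d\ge0$,*
$$\sum_P\sum_{Z\subseteq\mathrm{sl}(P),\,|Z|=d}\|\mathbb E_Zf_P\|^2\le\frac{2^d}{d!}\,\|A^g_{[d]}\psi\|^2.$$

*Proof of Claim.* Ordering $Z$ multiplies the left side by $d!$. Fix $P$, an ordered $Z$, and injective values of $\xi$ on $\mathrm{sl}(P)\setminus Z$; other values contribute zero. Apply $\xi$ to these slots, and rename the slots of $Z$ as new vertices of indices $1,\dots,d$. Call the resulting graph $P^*$.

Suppose that class $c$ has $n_c\in\{n-1,n\}$ slots, and that $P^*$ uses $r_c$ slots and $d_c$ new vertices of this class. The value of $\mathbb E_Zf_P$ at the fixed values of $\xi$ is
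$$n^{d/2}\prod_cn_c^{-d_c}\cdot(A^g_{[d]}\psi)_{P^*}.$$
Each $P^*$ arises in at most $\prod_cn_c^{r_c+d_c}$ ways. In each of them, the fixed values of $\xi$ have probability $\prod_cn_c^{-r_c}$. So the total coefficient of $\|(A^g_{[d]}\psi)_{P^*}\|^2$ is at most $n^d\prod_cn_c^{-d_c}\le2^d$. ∎

Substituting the last two claims into (5.5) proves (5.2).

For (5.1), let $\omega(P)$ be the indicator that $D(S,T)$ is acyclic, and omit $g$ throughout. The argument is unchanged, except that the factor $(30q/n)^2$ is absent from Claim 5.5. ∎

*Proof of Theorem 5.1.* Components with different values in the query register are orthogonal. So (5.2) and Lemma 5.2 give, for $t<q$,
$$\|(O\Gamma-\Gamma O)\psi_t\|^2\le C_0(q/n)^2\sum_{d\ge0}(192q^2/n)^d=O(q^2/n^2).$$
We have $J\psi_0=\Gamma\psi_0$, and both maps commute with the input-independent unitaries. Summing the errors over the $q$ queries yields $\|J\psi_q-\Gamma\psi_q\|=O(q^2/n)$.

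Let $\Lambda$ be the accepting projector. It commutes with $J$, $\Gamma$ and all $A_i$. By (5.1) and Lemma 5.2,
$$\|\Gamma\Lambda\psi_q\|^2\le C_0\Big(p_0+\sum_{d\ge1}(192q^2/n)^d\Big)=O(p_0+q^2/n).$$
The theorem follows from $\sqrt{p_1}=\|\Lambda J\psi_q\|\le\|\Gamma\Lambda\psi_q\|+O(q^2/n)$. ∎

### 5.2 An Upper Bound for Random Graphs

Vertices of unusually large degree in a random graph can be recognised by their degrees, an idea that goes back to Babai, Erdős and Selkow [2]. We apply the collision-finding method of Brassard, Høyer and Tapp [6] to such vertices.

We use amplitude amplification and amplitude estimation [5]. If a procedure accepts with probability $p$, then $O(t)$ calls suffice to estimate $p$ within $O(\sqrt p/t+1/t^2)$, with probability at least $0.8$. In particular, $\tilde O(n/\delta)$ queries estimate a degree within $\delta$, with error probability at most $n^{-10}$.

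*Proof of Theorem 1.3.* The degrees of the vertices in $L$ are independent, with distribution $b(d)=2^{-n}\binom nd$. Let $d_0\ge n/2$ be minimal with $b(d_0)\le n^{-7/6}$, and put
$$w=\frac{\sqrt n}{\ln n},\qquad k=\frac{n^{1/3}}{\ln n},\qquad\delta=\frac{n^{1/6}}{\ln n},\qquad r=\lceil n^{1/9}\rceil.$$
We have $d_0-n/2=O(\sqrt{n\log n})$. Consecutive values of $b$ in this range have ratio $1+O(\sqrt{\log n/n})$. Hence $b(d)=(1+o(1))n^{-7/6}$ whenever $|d-d_0|\le4w$. With probability $1-o(1)$, each input therefore has at least $k$ left vertices with degree within $w$ of $d_0$, and at most $7k$ with degree within $3w$.

Consider the filter that estimates a degree within $w$ and accepts if the estimate is within $2w$ of $d_0$. Let $a(u)$ be its acceptance probability on $u\in L$. Then $k/2\le\sum_ua(u)\le8k$.

By amplitude amplification, we can sample $u$ with probability proportional to $a(u)$, up to total variation error $n^{-5}$, using $\tilde O(\sqrt{n/k}\cdot n/w)$ queries. We then estimate the degree of $u$ within $\delta$. The combined procedure, which we call *Sample*, uses $\tilde O(n^{5/6})$ queries.

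Run *Sample* $r$ times on $G$. With probability $1-o(1)$, the following hold:

- The sampled vertices are distinct, since $r^2=o(k)$.
- All their degrees are within $3w$ of $d_0$, and all estimates are accurate.
- At least $r/10$ of their degrees are within $w$ of $d_0$.

Let $p$ be the probability that *Sample*, run on $H$, returns an estimate within $2\delta$ of one of these $r$ estimates. In the planted case, the copies in $H$ of the sampled vertices show that $p\ge r/(100k)$.

In the null case, the expected number of left vertices of $H$ with degree within $3\delta$ of one of the estimates is $O(nr\delta n^{-7/6})=O(r/\ln n)$. By Markov's inequality, $p=o(r/k)$ with probability $1-o(1)$.

Amplitude estimation distinguishes the two cases with $\tilde O(\sqrt{k/r})=\tilde O(n^{1/9})$ calls to *Sample*. The total number of queries is $\tilde O(n^{1/9+5/6})=\tilde O(n^{17/18})$. ∎

## 6 Concluding Remarks

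We have shown that non-adaptive quantum testing of graph isomorphism takes $\Theta(N\log N)$ queries. For general testers, we have raised the lower bound from $N^{1/3}$, the complexity of the collision problem [1], to $\sqrt N$.

The worst-case adaptive complexity remains open. Our argument stops at $\sqrt N$ because the sums in Lemma 5.3 are no longer bounded beyond that point. Theorem 1.3 shows that a linear lower bound would also need a different input distribution. A natural candidate is a random regular bipartite graph, in which degrees carry no information.
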